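# A SHORT PROOF THAT BOUNDING THE DEPTH OF WILD RAMIFICATION CAN FORCE INFINITELY MANY RELATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Hajir and Maire showed that bounding the depth of ramification at one prime above 2 can produce a pro-2 Galois group with infinitely many relations. Their argument rests on theorems of Gordeev and Wingberg. We give a direct proof that uses neither. The relations are detected by explicit square roots over the splitting fields of the trinomials $X^q+\pi^3X^{q-3}-\pi$, and the passage from local to global is a count of $S$-units. We also give short proofs of their results on root discriminants and potential semistability.

## Introduction

Let $K$ be a number field, $p$ a prime, and $S$ a finite set of primes of $K$. The Galois group $G_S$ of the maximal $p$-extension of $K$ unramified outside $S$ is finitely presented. Hajir and Maire [HM] introduced its quotients $G_{S,\nu}$, obtained by killing the ramification groups of upper index $\nu_{\mathfrak p}$ at each $\mathfrak p\in S$. Their main result, Theorem 5.10 of [HM], shows that finite presentability can be lost in the process. Take $p=2$ and $K=\mathbb Q(\sqrt{-\ell})$, with $\ell\equiv7\pmod{16}$ prime, and let $S$ consist of the two primes above 2. If the depth is bounded by a real number $i>1$ at one of them and is unrestricted at the other, then $G_{S,\nu}$ has infinite relation-rank.

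The proof in [HM] has three inputs. Wingberg's classification of Galois groups of local type [W] identifies $G_S$ with the Galois group $D$ of the maximal 2-extension of $\mathbb Q_2$. A result from Gras's book on class field theory is used to check Wingberg's criterion. The main difficulty lies in the third input, Gordeev's theorem that $D/D^i$ has infinitely many relations, to which the twelve-page paper [G] is devoted. We know of no shorter route in the literature.

Here we prove directly what is needed from all three. The local problem is to find infinitely many quadratic characters of $D^i$ that are invariant under $D$. Suppose $\Pi$ is a uniformizer of a finite Galois extension and $\sigma\Pi/\Pi\equiv1\pmod{\Pi^3}$ for every automorphism $\sigma$. For odd $b$ in the appropriate range, the square root of $u=1+4\Pi^{-b}$ has ramification break $b$, while that of $\sigma u/u$ has break at most $b-3$. If the cutoff lies between these two numbers, the Kummer character of $u$ is both non-trivial and invariant. A family of trinomials supplies such uniformizers in extensions of unbounded ramification index.

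The global problem is settled by comparing two dimensions. For an extension of degree $n$ in the tower, the $S$-units modulo squares have dimension at least $n+2$, and the local square classes have dimension exactly $n+2$. Neither half of the proof uses a reciprocity map or a duality theorem.

Several ingredients have a history. The substitution we apply to the trinomials is the usual ramification polynomial; see [GP], and [FK] for trinomials. Breaks accumulating at a given index can be seen in Abrashkin's description of the filtration in characteristic $p$ [A], which suggested looking for them. The congruence computation in Lemma 4.2 and the limit argument in Corollary 4.4 are adapted from [HM]. The statements of Theorem 3.3 and Proposition 4.3 are special cases of results of Gordeev and Wingberg, whose general forms we do not reprove. We know [G] through the account in [HM], and claim no priority for individual devices that may also occur there.

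Sections 1 and 2 fix notation and recall standard facts. Sections 3 and 4 contain the whole proof of the main theorem. Section 5, which is independent of them, treats the other two results announced in the abstract of [HM].

**Part 1. Preliminaries**

## 1. Notation

For $K,S,p$ as above, $K_S$ denotes the maximal $p$-extension of $K$ unramified outside $S$, and $G_S=\operatorname{Gal}(K_S/K)$. Given $\nu:S\to[0,\infty]$, let $G_{S,\nu}=\operatorname{Gal}(K_{S,\nu}/K)$ be the quotient of $G_S$ by the closed normal subgroup generated by the ramification groups of upper index $\nu_{\mathfrak p}$ above each $\mathfrak p\in S$. The value $\nu_{\mathfrak p}=\infty$ imposes no condition.

For a finite extension $F$ of $\mathbb Q_p$:

- $v_F$ is the normalized valuation, and $e_F=v_F(p)$;
- $\hat F$ is the maximal $p$-extension of $F$, and $D_F=\operatorname{Gal}(\hat F/F)$.

If $L\subset\hat F$ is finite over $F$, then $\hat L=\hat F$. For $p=2$ we have
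$$\dim_{\mathbb F_2}F^\times/F^{\times2}=[F:\mathbb Q_2]+2,\tag{1}$$
so $D_F$ is finitely generated.

For a pro-$p$ group $G$, write $H^j(G)=H^j(G,\mathbb F_p)$. The generator-rank and relation-rank are $d(G)=\dim H^1(G)$ and $r(G)=\dim H^2(G)$. We use two standard facts (see [NSW]). First, an open subgroup of a finitely presented pro-$p$ group is finitely presented. Second, a closed normal subgroup $N$ of $G$ gives an exact sequence
$$H^1(G)\longrightarrow H^1(N)^G\longrightarrow H^2(G/N).\tag{2}$$

## 2. Ramification breaks

### 2.1. Change of base field.

Our reference is [Se, Chapter IV]. Let $L/F$ be a finite Galois extension of $p$-adic fields with group $\Gamma$. The group $\Gamma_x$ consists of those $\sigma$ with $v_L(\sigma a-a)\ge x+1$ for all $a\in\mathcal O_L$. For $\sigma$ in the inertia group, it suffices to test one uniformizer. The upper numbering satisfies
$$\Gamma^y=\Gamma_{\psi_{L/F}(y)},\qquad \psi_{L/F}(y)=\int_0^y(\Gamma^0:\Gamma^w)\,dw,$$
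and $\psi$ is transitive in towers. If $E/F$ is a possibly infinite Galois extension containing $L$, then
$$\operatorname{Gal}(E/F)^y\text{ maps onto }\Gamma^y,\text{ with kernel }\operatorname{Gal}(E/L)^{\psi_{L/F}(y)}.\tag{3}$$

We say that $L/F$ has the *single break* $t$, a positive integer, if $\Gamma_0=\Gamma_t\ne1$ and $\Gamma_{t+1}=1$. Then $\Gamma^y\neq1$ exactly when $y\le t$. If moreover $L\subset\hat F$ and $L/F$ has ramification index $q$, then (3) gives
$$D_F^{\,y}=D_L^{\,t+q(y-t)}\qquad\text{for all }y>t.\tag{4}$$

### 2.2. Quadratic extensions.

From here through Section 4, we take $p=2$. Every ramified quadratic extension then has a single break. We recall how to compute it.

**Lemma 2.1.** *Let $\pi$ be a uniformizer of $F$.*

1) *The extension $F(\sqrt\pi)/F$ has break $2e_F$.*

2) *Let $c$ be an integer with $0<c<2e_F$, and let $u=1+4a\in F$ with $v_F(a)\ge-c$. Then $D_F^y$ fixes $\sqrt u$ for all $y>c$. If $c$ is odd and $v_F(a)=-c$, then $F(\sqrt u)/F$ is ramified, with break $c$.*

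*Proof.* 1) The uniformizer $\sqrt\pi$ differs from its conjugate by $2\sqrt\pi$, which has valuation $2e_F+1$ in $F(\sqrt\pi)$.

2) Note that $u$ is a unit. Put $k=\lceil c/2\rceil$. The polynomial
$$Z^2+\pi^kZ-\pi^{2k}a$$
has integral coefficients, and its roots $\pi^k(-1\pm\sqrt u)/2$ differ by $\pi^k\sqrt u$. If $F(\sqrt u)/F$ is ramified, this difference has valuation $2k$ there, so the break is at most $2k-1\le c$. Otherwise the whole inertia group fixes $\sqrt u$. When $c$ is odd and $v_F(a)=-c$, the polynomial is Eisenstein. Its roots are then uniformizers, and the break is exactly $2k-1=c$. □

**Part 2. Infinitely many relations**

## 3. The local group

### 3.1. A family of trinomials.

**Lemma 3.1.** *Let $F/\mathbb Q_2$ be finite, with uniformizer $\pi$ and $e_F\ge3$. Let $q=2^{2^m}$ with $m\ge1$, let $\Pi$ be a root of*
$$f(X)=X^q+\pi^3X^{q-3}-\pi,$$
*and put $L=F(\mu_{q-1},\Pi)$. Then $L/F$ is a Galois 2-extension with ramification index $q$ and single break 3. The element $\Pi$ is a uniformizer of $L$, and*
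$$\sigma\Pi/\Pi\equiv1\pmod{\Pi^3}\qquad\text{for all }\sigma\in\operatorname{Gal}(L/F).\tag{5}$$

*Proof.* The extension $F(\mu_{q-1})/F$ is unramified of degree dividing $2^m$, and $f$ is Eisenstein over $F(\mu_{q-1})$. Hence $[L:F]$ is a power of 2, the ramification index is $q$, and $\Pi$ is a uniformizer. From $f(\Pi)=0$ we get $\pi/\Pi^q\equiv1\pmod\Pi$, and
$$\frac{f(\Pi+\Pi^4Y)}{\Pi^{4q}}
=\frac{(1+\Pi^3Y)^q-1}{\Pi^{3q}}+\Big(\frac{\pi}{\Pi^q}\Big)^3\,\frac{(1+\Pi^3Y)^{q-3}-1}{\Pi^3}.$$
The first term on the right is congruent to $Y^q$ modulo $\Pi$, because the intermediate binomial coefficients are even and $v_L(2)\ge3q$. The second is congruent to $Y$, because $q-3$ is odd.

The polynomial $Y^q+Y$ has $q$ distinct roots in the residue field of $L$, which contains $\mathbb F_q$. By Hensel's lemma, $f$ has $q$ roots $\Pi+\Pi^4y$, where the elements $y\in\mathcal O_L$ are distinct modulo $\Pi$. Thus $L/F$ is Galois, and any two distinct roots of $f$ differ by an element of valuation exactly 4. This gives both (5) and the break. □

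*Remark* 3.2. For $\sigma$ in the inertia group, (5) follows from the value of the break. The trinomial provides a uniformizer for which (5) holds on the whole Galois group.

### 3.2. Invariant characters.

**Theorem 3.3** (Gordeev's theorem for $p=2$). *If $F/\mathbb Q_2$ is finite and $\nu>1$ is real, then $r(D_F/D_F^\nu)=\infty$.*

*Proof.* *Step 1: we may assume that $3<\nu\le2e_F$ and $e_F\ge3$.* Let $F'/F$ be a ramified quadratic extension with break $t<\nu$. By (4), the group $D_{F'}/D_{F'}^{2\nu-t}$ has index 2 in $D_F/D_F^\nu$. It therefore suffices to prove the theorem for $(F',2\nu-t)$ in place of $(F,\nu)$. Note that $2\nu-t>\nu>1$.

As long as $\nu>2e_F$, make this replacement with $t=2e_F$, using Lemma 2.1(1). Each replacement lowers $\nu/e_F$ by 1, so we reach $\nu\le2e_F$. Then make replacements with $t=1$, using Lemma 2.1(2). Each of these preserves the inequality $\nu\le2e_F$ and doubles both $\nu-1$ and $e_F$, so finitely many suffice.

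*Step 2: construction of the characters.* Put $N=D_F^\nu$, and take $q,\Pi,L$ as in Lemma 3.1. By (4),
$$N=D_L^{\,n},\qquad\text{where } n=3+q(\nu-3)>3.$$
Let $b$ be the odd integer with $n<b\le n+2$. Then
$$5\le b\le5+q(2e_F-3)<2qe_F=2e_L.$$
Set $u=1+4\Pi^{-b}$, a unit of $L$, and define $\chi_q\in H^1(N)=\operatorname{Hom}(N,\{\pm1\})$ by
$$\chi_q(\tau)=\tau(\sqrt u)/\sqrt u.$$

Let $\sigma\in D_F$. By (5),
$$\frac{\sigma u}{u}=1+4a,\qquad a=\frac{(\sigma\Pi)^{-b}-\Pi^{-b}}{u},\qquad v_L(a)\ge-(b-3).$$
Since $b-3<n$, Lemma 2.1(2), applied over $L$, shows that $N$ fixes the square root $\sigma(\sqrt u)/\sqrt u$ of $\sigma u/u$. Hence, for $\tau\in N$,
$$\chi_q(\sigma^{-1}\tau\sigma)=\frac{\tau(\sigma\sqrt u)}{\sigma\sqrt u}=\chi_q(\tau).$$
That is, $\chi_q\in H^1(N)^{D_F}$.

*Step 3: infinitely many of the $\chi_q$ are distinct.* By Lemma 2.1(2), the extension $L(\sqrt u)/L$ has break $b$. For $y\ge\nu$, it follows from (4) that $\chi_q$ is non-trivial on $D_F^y$ exactly when $3+q(y-3)\le b$, that is, when
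$$y\le w_q:=\nu+\frac{b-n}{q}.$$
So $\chi_q$ determines $w_q$. Since $\nu<w_q\le\nu+2/q$, the numbers $w_q$ take infinitely many values as $q$ grows.

Thus $H^1(N)^{D_F}$ is infinite. The group $H^1(D_F)$ is finite by (1), so $H^2(D_F/N)$ is infinite by (2). □

## 4. The global group

### 4.1. The main theorem.

In this section, $\ell\equiv7\pmod{16}$ is a prime and $K=\mathbb Q(\sqrt{-\ell})$. The prime 2 splits in $K$, say $2\mathcal O_K=\mathfrak p\mathfrak q$, and we put $S=\{\mathfrak p,\mathfrak q\}$.

**Theorem 4.1** ([HM], Theorem 5.10). *Let $p=2$, let $i>1$ be real, and put $\nu_{\mathfrak p}=i$, $\nu_{\mathfrak q}=\infty$. Then $r(G_{S,\nu})=\infty$.*

Fix an embedding $\overline K\subset\overline{\mathbb Q}_2$ inducing $\mathfrak p$, so that $K_{\mathfrak p}=\mathbb Q_2$. We begin with the first layer of $K_S/K$.

**Lemma 4.2.** *The prime $\mathfrak p$ splits in no quadratic extension of $K$ unramified outside $S$.*

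*Proof.* The class number of $K$ is odd, by Gauss's genus theory. Choose an odd multiple $h\ge3$ of it, and write $\mathfrak p^h=(\alpha)$, where $\alpha=(a+b\sqrt{-\ell})/2$ and $a,b\in\mathbb Z$. Then $\mathfrak q^h=(\bar\alpha)$ and $\alpha\bar\alpha=2^h$.

If $K(\sqrt x)/K$ is unramified outside $S$, then $(x)=\mathfrak p^j\mathfrak q^k\mathfrak a^2$ for some integers $j,k$ and some fractional ideal $\mathfrak a$. Hence $x^h=\pm\alpha^j\bar\alpha^k\gamma^2$ with $\gamma\in K^\times$. Modulo squares, $x$ therefore lies in the group generated by $-1,2,\bar\alpha$. It suffices to show that these three elements are independent in $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$, which holds if $\bar\alpha\equiv\pm3\pmod8$.

In $\mathbb Z_2$ we have $\alpha\equiv0\pmod8$, while $\bar\alpha=\alpha-b\sqrt{-\ell}$ is a unit. Thus $b$ is odd. The equation $a^2+\ell b^2=2^{h+2}$ shows that 2 is a square modulo each prime factor of $b$, so $b\equiv\pm1\pmod8$. Finally, $-\ell\equiv9\pmod{16}$ gives $\sqrt{-\ell}\equiv\pm3\pmod8$. Hence $\bar\alpha\equiv\pm3\pmod8$. □

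**Proposition 4.3.** *The restriction map $\rho:D_{\mathbb Q_2}\to G_S$ is an isomorphism.*

*Proof.* A proper closed subgroup of a pro-2 group lies in an open subgroup of index 2. The image of $\rho$ is a decomposition group at $\mathfrak p$, so Lemma 4.2 shows that $\rho$ is surjective. Consequently, for each finite extension $L/K$ in $K_S$, the completion $L'=L\mathbb Q_2$ satisfies
$$[L':\mathbb Q_2]=[L:K].\tag{6}$$

Fix such an $L$, of degree $n$ over $K$, and put $E=\mathcal O_L[1/2]^\times$. For $x\in E$, the normal closure of $L(\sqrt x)$ over $K$ is a 2-extension unramified outside $S$, so $\sqrt x\in K_S$. Applying (6) to $L(\sqrt x)$, we see that a non-square of $E$ remains a non-square in $L'$. Thus
$$E/E^2\longrightarrow L'^\times/L'^{\times2}$$
is injective.

The field $L$ has $n$ complex places and at least two primes above 2. By the $S$-unit theorem, $E$ is finitely generated of rank at least $n+1$. It also contains $-1$, so $\dim E/E^2\ge n+2$. The target has dimension $n+2$, by (1) and (6). The map is therefore bijective, and every element of $L'$ has a square root in $\Omega=K_S\mathbb Q_2$.

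As $\Omega$ is the union of the fields $L'$, it has no quadratic extension. The pro-2 group $\ker\rho=\operatorname{Gal}(\hat{\mathbb Q}_2/\Omega)$ is therefore trivial. □

*Proof of Theorem 4.1.* The isomorphism $\rho$ carries the normal subgroup $D_{\mathbb Q_2}^i$ onto the ramification group of upper index $i$ at $\mathfrak p$. No condition is imposed at $\mathfrak q$. Hence $G_{S,\nu}\simeq D_{\mathbb Q_2}/D_{\mathbb Q_2}^i$, and Theorem 3.3 applies. □

### 4.2. Finite depth at both primes.

Write $G_{i,j}$ for $G_{S,\nu}$ when $\nu_{\mathfrak p}=i$ and $\nu_{\mathfrak q}=j$. We recover Corollary 5.16 of [HM].

**Corollary 4.4.** *For fixed $i>1$, both $r(G_{i,j})$ and $r(G_{i,j})-d(G_{i,j})$ tend to infinity with $j$.*

*Proof.* Every finite extension has finite depth at $\mathfrak q$. Hence $G_{i,\infty}=\varprojlim_jG_{i,j}$ and $H^2(G_{i,\infty})=\varinjlim_jH^2(G_{i,j})$. Any finite-dimensional subspace of this limit lies in the image of $H^2(G_{i,j})$ for all large $j$. By Theorem 4.1, there are such subspaces of every dimension. Finally, $d(G_{i,j})\le d(G_S)=3$. □

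**Part 3. Other consequences of bounded depth**

## 5. Root discriminants and $p$-adic representations

Now let $p$, $K$ and $S$ be arbitrary, and suppose that every $\nu_{\mathfrak p}$ is finite.

### 5.1. The root discriminant.

The following argument is the computation of [HM] put in its classical integral form.

**Proposition 5.1** ([HM], Theorem 4.2). *Put $c_{\mathfrak p}=\nu_{\mathfrak p}+1$ if $\mathfrak p\mid p$, and $c_{\mathfrak p}=1$ otherwise. For every finite extension $L/K$ in $K_{S,\nu}$, the root discriminants satisfy*
$$\operatorname{rd}_L\le\operatorname{rd}_K\prod_{\mathfrak p\in S}(N\mathfrak p)^{c_{\mathfrak p}/[K:\mathbb Q]}.$$

*Proof.* Root discriminants do not decrease in extensions, so we may take $L/K$ Galois. Let $\Gamma$ be a decomposition group at $\mathfrak p$. By Hilbert's formula for the different, the exponent of $\mathfrak p$ in the discriminant of $L/K$, divided by $[L:K]$, equals
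$$\frac1{|\Gamma_0|}\int_{-1}^\infty(|\Gamma_x|-1)\,dx=\int_{-1}^\infty\Big(1-\frac1{|\Gamma^y|}\Big)dy.$$
The last integrand is at most 1 and vanishes for $y>c_{\mathfrak p}-1$. The tower formula for discriminants gives the result. □

### 5.2. Analytic quotients.

The semistability theorem of [HM] depends on the next statement, which Coates and Greenberg [CG] deduced from Sen's comparison of the Lie and ramification filtrations [S]. Another proof, through the Sen operator, appears in [BC]. We borrow Sen's idea of applying local class field theory to large abelian sections, but we do not need his comparison theorem.

**Proposition 5.2.** *Let $F/\mathbb Q_p$ be finite, and let $E/F$ be Galois with $p$-adic analytic group $D$. If $D^y=1$ for some real $y$, then the inertia group $D^0$ is finite.*

*Proof.* A compact $p$-adic analytic group has an open normal uniform pro-$p$ subgroup [DDMS, Chapter 8]. By (3), we may assume that $D$ is uniform, say of dimension $d$. Then $D$ is torsion-free, the subgroups $P_n$ generated by $p^n$-th powers are open and normal with trivial intersection, and $P_n/P_{2n}\simeq(\mathbb Z/p^n)^d$. For $n\geq 1$, the $p$-th powers in this quotient form $P_{n+1}/P_{2n}$ [DDMS, Chapters 3 and 4].

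Suppose $D^0\ne1$. Since $D$ is pro-$p$, the number $\lambda=\sup\{y:D^y\ne1\}$ lies in $[1,\infty)$. Let $F_n$ be the fixed field of $P_n$, and put $e_n=e_{F_n}$ and $\lambda_n=\psi_{F_n/F}(\lambda)$. Consider the positive numbers
$$x_n=\frac{\lambda_n}{e_n}=\frac1{e_F}\int_0^\lambda\frac{dy}{|\operatorname{Gal}(F_n/F)^y|}.$$
For $y<\lambda$, the group $D^y$ is non-trivial, hence infinite. By dominated convergence, $x_n\to0$.

Take $n\ge2$ with $x_n<1$, and let $A=\operatorname{Gal}(F_{2n}/F_n)$. By (3), $A^y=1$ for $y>\lambda_n$. For $y>0$, the reciprocity map sends the units $1+z\in F_n$ with $v_{F_n}(z)\ge y$ onto $A^y$ [Se, XV §2]. Moreover,
$$(1+z)^{p^{n-1}}\equiv1+z^{p^{n-1}}\pmod p,\qquad v_{F_n}(p)=e_n>\lambda_n.$$
So if $y>p^{1-n}\lambda_n$, then $A^y$ is killed by $p^{n-1}$. Since $A\simeq(\mathbb Z/p^n)^d$, it then consists of $p$-th powers, and $\operatorname{Gal}(F_{n+1}/F_n)^y=1$.

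Hence $\psi_{F_{n+1}/F_n}$ has slope $e_{n+1}/e_n$ beyond $p^{1-n}\lambda_n$. Evaluating it at $\lambda_n$ gives
$$x_{n+1}\ge(1-p^{1-n})\,x_n$$
for all large $n$. As $\prod_{n\ge2}(1-p^{1-n})>0$, this contradicts $x_n\to0$. □

**Corollary 5.3** ([HM], Theorem 7.3 and Corollary 7.4). *A Galois extension $L/K$ in $K_{S,\nu}$ with $p$-adic analytic group is tamely ramified over some finite subextension. Every $p$-adic representation of $G_{S,\nu}$ is potentially semistable.*

*Proof.* By Proposition 5.2, the inertia groups of $L/K$ above $p$ are finite. They fall into finitely many conjugacy classes, so some open normal subgroup of $\operatorname{Gal}(L/K)$ meets all of them trivially. Over its fixed field, the $p$-extension $L$ is unramified above $p$, hence tame.

A $p$-adic representation has analytic image. It is therefore potentially unramified, and in particular potentially semistable, at the primes above $p$. At the other primes, inertia acts quasi-unipotently by Grothendieck's theorem [ST, Appendix]. □
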